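\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}

\title{\bf Testing a single feature after clustering\\ when the means and the covariance are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After clustering, one often asks whether a given feature has the same average mean in two estimated clusters. The selective test of Chen and Gao (2023) answers this question for Gaussian data with known covariance. We remove the need to know the covariance, without changing the null hypothesis or restricting the means. Our $p$-value is the larger of a two-sample $t$-test $p$-value and an explicit term measuring the stability of the clustering. It controls the selective Type I error rate in finite samples, for every clustering algorithm and any number of features. When the clustering is stable enough, the test is asymptotically as powerful as the $Z$-test that knows the covariance. We also bound the power of every valid test, and deduce that the known-covariance power is not attainable in general. In a two-cluster threshold model our upper and lower bounds give the same detection boundary.
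\end{abstract}

\section{Introduction}

Estimated clusters are usually interpreted through the features that separate them. In single-cell RNA sequencing, for example, a cluster of cells is named after the genes that it appears to express differently from another cluster. A two-sample test cannot simply be applied for this purpose, because the groups were built from the data being tested. The appropriate requirement is control of the selective Type I error rate \citep{fithian}, which is the rejection probability under the null, given the clustering.

\citet{cg23} obtained such control for a single feature of Gaussian data. Their model lets every observation have its own mean, but the covariance matrix $\Sigma$ of the features must be known. In their data analysis it is replaced by an estimate, a step that their theorem does not cover. We ask: \emph{can the same hypothesis be tested, with the same finite-sample guarantee, when nothing is known about $\Sigma$, and at what cost in power?}

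In this paper, we give a closed-form $p$-value with this guarantee (Theorem~\ref{thm:main}). It applies to any clustering algorithm, allows more features than observations, and yields explicit confidence intervals. It extends to groups of features (Theorem~\ref{thm:group}). If $\Sigma$ is known up to a scalar, a truncated $t$-test is valid as it stands (Theorem~\ref{thm:scale}). We then determine the cost. For stable clusterings it vanishes asymptotically (Corollary~\ref{cor:stable}). For overlapping clusters it can be total: every valid test may have trivial power while the known-covariance test is consistent (Theorem~\ref{thm:converse}). In a threshold model we locate the boundary between these regimes and show that our test attains it (Corollary~\ref{cor:gate}).

The closest earlier results are those of \citet{yb} and \citet{cg26}, which build on the known-covariance tests of \citet{gbw} and \citet{cw}. The first treats $\Sigma=\sigma^2I_q$ with $\sigma$ unknown (see also \citealp{yh}), and the second an arbitrary unknown $\Sigma$. Both compare entire mean vectors. Both also replace equality of the two cluster averages by a stronger null hypothesis, under which \emph{all observations in the two clusters have the same mean vector}. That null is false as soon as the clusters differ in any feature, so it cannot be used to ask which features differ. We borrow from these papers the device of conditioning on everything except one angle, and we dispense with the stronger null. Other approaches to an unknown covariance have asymptotic guarantees. They plug in an overestimate \citep{gbw,gd}, or cluster a noisy copy of the data \citep{dzw}. \citet{hivert} test single features under independence of the features. Our stability term resembles the distance to instability of \citet{dl}. It differs from the stability of \citet{zj}, which is achieved by randomizing the selection.

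Section~\ref{sec:motivation} describes the problem, and Section~\ref{sec:tests} the tests. Section~\ref{sec:margin} explains how to compute the stability term, and Section~\ref{sec:power} studies power. Proofs are in the Appendix.

For a matrix $x$, we write $x_i$ for its $i$th row, $x^{(j)}$ for its $j$th column, $x_B$ for the rows indexed by $B$, and $\|x\|_\op$ for its largest singular value. The Euclidean norm is $\|\cdot\|$, the orthogonal projection onto a subspace $H$ is $P_H$, and $a_+=\max(a,0)$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\section{Motivation}\label{sec:motivation}

\subsection{Model and data}

The data $x\in\R^{n\times q}$ are a realization of a matrix $X$ with independent rows
\begin{equation}\label{eq:model}
X_i\sim N_q(\mu_i,\Sigma),\qquad i=1,\dots,n.
\end{equation}
Both $\mu\in\R^{n\times q}$ and the positive-definite matrix $\Sigma$ are unknown. A clustering algorithm $\C$ is any measurable map from data matrices to partitions of $\{1,\dots,n\}$, labelled or not. If it uses a random seed, the seed is held fixed.

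Suppose that $\C(x)$ has $K$ clusters, and that two of them, $G$ and $G'$, are chosen on the basis of the partition. Put
\[
\nu_i=\frac{1\{i\in G\}}{|G|}-\frac{1\{i\in G'\}}{|G'|},\qquad v=\frac{\nu}{\|\nu\|},\qquad \Delta=\mu^T\nu,\qquad \hat\Delta=x^T\nu,
\]
and $n_0=\min(|G|,|G'|)$. We test
\begin{equation}\label{eq:null}
H_{0j}:\ \Delta_j=\delta_0,
\end{equation}
where $\delta_0=0$ unless stated otherwise. A $p$-value is \emph{valid} if
\begin{equation}\label{eq:valid}
\PP_{\mu,\Sigma}\big(p(X)\le\alpha\mid \C(X)=\cP\big)\le\alpha\qquad\text{for all }\alpha\in(0,1),
\end{equation}
for every partition $\cP$ of positive probability and every $(\mu,\Sigma)$ satisfying the null hypothesis associated with $\cP$. A valid level-$\alpha$ test is defined in the same way.

Let $V\subset\R^n$ be the space of vectors that sum to zero over each cluster. Then $w=P_Vx$ is the matrix of within-cluster residuals. We write $W=P_VX$.

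\subsection{Testing with a known covariance}

Let $\sigma^2=\Sigma_{jj}$ and $\beta=\Sigma^{(j)}/\Sigma_{jj}$. Theorem~1 of \citet{cg23} compares $\hat\Delta_j$ with a $N(0,\sigma^2\|\nu\|^2)$ distribution truncated to
\[
\Big\{\phi\in\R:\ \C\big(x+(\phi-\hat\Delta_j)\,\nu\beta^T/\|\nu\|^2\big)=\C(x)\Big\}.
\]
The resulting $p$-value is uniform under $H_{0j}$, given the clustering.

\subsection{What changes when the covariance is unknown?}

The covariance enters in two places. First, $\sigma$ sets the scale. The residuals $W^{(j)}$ carry information about $\sigma$, but their mean $P_V\mu^{(j)}$ is unknown. Conditioning on sufficient statistics for both $\sigma$ and this mean fixes $|\hat\Delta_j|$, leaving nothing to test (see \citealp{fithian}). This is the obstacle that leads to the stronger null of \citet{yb} and \citet{cg26}. Second, $\beta$ determines the line along which the data are moved, and hence the truncation set. It can point in almost any direction and be arbitrarily long.

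\section{Selective inference with an unknown covariance}\label{sec:tests}

\subsection{An oracle $p$-value}

The matrix $M=X-X^{(j)}\beta^T$ is independent of $X^{(j)}$. Given $M$, an oracle could choose a subspace $H\subset V$ of dimension $n-K-2$ that is orthogonal to the two vectors $\mu^{(j)}$ and $M\beta$.

Orthogonality to $\mu^{(j)}$ makes $P_HX^{(j)}$ pure noise. The $t$-statistic with denominator $\|P_HX^{(j)}\|$ therefore has an exact truncated null distribution. Orthogonality to $M\beta$ gives the identity
\[
\|\beta\|\,P_HX^{(j)}=P_HW\beta/\|\beta\|.
\]
Its right-hand side has norm at most $\|W\|_\op$, however long $\beta$ is. This lets us bound, by observable quantities, how far the data move when the oracle's statistic changes. We cannot compute the oracle's $p$-value, but we can compute an upper bound for it.

\subsection{A closed-form $p$-value}

Divide the rows into \emph{blocks}, by a rule that depends on the data only through the partition. Let $B(i)$ be the block containing row $i$, and let $K_B$ be the number of clusters that meet block $B$. Set
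\[
d=\sum_B\big(|B|-K_B-2\big)_+ .
\]
The default is a single block, for which $d=n-K-2$. Smaller blocks sacrifice degrees of freedom but demand less stability. Define
\begin{equation}\label{eq:defs}
\tau=\frac{|\hat\Delta_j-\delta_0|}{\|\nu\|\,\|w^{(j)}\|},\qquad
p_t=\PP\big(|t_d|\ge\sqrt d\,\tau\big),\qquad
\omega_i=\frac{|v_i|\,\|w\|_\op}{\tau}+\frac{\|w_{B(i)}\|_\op}{2},
\end{equation}
where $t_d$ has Student's distribution. With one block, $p_t$ is the usual pooled $t$-test $p$-value, with $n-K$ replaced by $n-K-2$.

Call a measurable function $\eta=\eta(x)\in[0,\infty]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\C(x+e)=\C(x)\quad\text{whenever $0\le t<\eta$ and $\|e_i\|\le t\,\omega_i$ for all $i$.}
\end{equation}
Any lower bound on the largest such value may be used.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:model}, let $\C$ be any clustering algorithm, and suppose that $d\ge1$. For every admissible $\eta$,
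\begin{equation}\label{eq:p}
p_j=\max\big\{\,p_t,\ (1+\eta)^{-d/2}\,\big\}
\end{equation}
is a valid $p$-value for $H_{0j}$, in the sense of \eqref{eq:valid}. No condition is placed on $q$, on $\Sigma$, or on $\mu$ beyond $H_{0j}$.
\end{theorem}

A \emph{margin} is a measurable $\rho=\rho(x)\ge0$ such that $\C(x+e)=\C(x)$ whenever $\max_i\|e_i\|<\rho$. For any margin, $\eta=\rho/\max_i\omega_i$ is admissible. We call the test with this $\eta$ and a single block the \emph{default test}. For it,
\begin{equation}\label{eq:default}
\eta=\frac{\rho}{\|w\|_\op}\left(\frac12+\frac{\|w^{(j)}\|}{n_0|\hat\Delta_j-\delta_0|}\right)^{-1}.
\end{equation}
Let $\eta_\alpha=\alpha^{-2/d}-1$, and let $t_{d,\alpha}$ be the upper $\alpha/2$ quantile of $t_d$. Then $p_j\le\alpha$ exactly when $\sqrt d\,\tau\ge t_{d,\alpha}$ and $\eta\ge\eta_\alpha$. Solving these inequalities for $\delta_0$ gives an interval for $\Delta_j$ with coverage at least $1-\alpha$ given the clustering:
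\[
\hat\Delta_j\ \pm\ \|w^{(j)}\|\,\max\left\{\frac{t_{d,\alpha}\|\nu\|}{\sqrt d},\ \
\frac{1}{n_0\big(\rho/(\eta_\alpha\|w\|_\op)-\tfrac12\big)_+}\right\},
\]
where $1/0=\infty$.

\subsection{Groups of features}

Let $J$ be a fixed set of $r\ge2$ features, and let $w^{(J)}$ consist of the corresponding columns of $w$. In this subsection only, put $d=n-K-2r$ and
\[
\tau^2=\frac{\hat\Delta_J^T\big(w^{(J)T}w^{(J)}\big)^{-1}\hat\Delta_J}{\|\nu\|^2},\qquad
u=\frac1{1+\tau^2},\qquad \omega_i=\|w\|_\op\Big(\frac{|v_i|}{\tau}+\frac12\Big).
\]
Let $F$ be the distribution function of $\mathrm{Beta}((d-r+1)/2,\,r/2)$, equal to $1$ on $[1,\infty]$. Then $F(u)$ is Hotelling's $p$-value with $d$ residual degrees of freedom.

\begin{theorem}\label{thm:group}
Assume \eqref{eq:model} and $d\ge r$, and let $\eta$ satisfy \eqref{eq:adm} with these weights. For any $\C$, the ratio $F(u)/F((1+\eta)u)$ is a valid $p$-value for the hypothesis $\Delta_J=0$.
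\end{theorem}

Taking $J=\{1,\dots,q\}$ gives a test of the original null hypothesis of \citet{gbw} under an arbitrary unknown covariance. When $q$ is too large for Theorem~\ref{thm:group}, the Bonferroni combination $q\min_jp_j$ is still valid for that hypothesis.

\subsection{A covariance known up to scale}

Suppose that $\Sigma=\gamma\Sigma_0$, with $\Sigma_0$ known and $\gamma>0$ unknown. Now $\beta$ is known, and no stability term is needed. Put
\[
z=v^Tx^{(j)},\qquad Q=\operatorname{tr}(w\Sigma_0^{-1}w^T),\qquad u=\frac{Q}{Q+z^2/(\Sigma_0)_{jj}},
\]
and, for $u'\in(0,1)$,
\[
x(u')=x+\Big(\sqrt{\tfrac{1-u'}{1-u}}-1\Big)z\,v\beta^T+\Big(\sqrt{\tfrac{u'}{u}}-1\Big)w .
\]
We put the rows in uniformly random order before clustering. That is, we use $\C_\zeta(x)=\zeta^{-1}\C(\zeta x)$ for an independent uniform permutation $\zeta$. This has no effect on hierarchical clustering in the absence of ties, and for $k$-means it amounts to sampling the initial centroids uniformly among the rows. Let $\cS=\{u':\C_\zeta(x(u'))=\C_\zeta(x)\}$.

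\begin{theorem}\label{thm:scale}
Let $n>K$ and $U\sim\mathrm{Beta}((n-K)q/2,\,1/2)$. Then $\PP(U\le u\mid U\in\cS)$ satisfies \eqref{eq:valid} for the hypothesis $\Delta_j=0$, for all $\gamma$ and all null $\mu$. Here the probability in \eqref{eq:valid} is over $X$ and $\zeta$. The $p$-value is exactly uniform if $\mu$ is constant within each cluster.
\end{theorem}

The reason is that within-cluster permutations preserve the selection event. Averaging over them shows that unequal means within a cluster can only inflate the residuals, even after selection. The same argument shows that the test of \citet{yb}, run on shuffled rows, is valid under the weaker null $\Delta=0$; see Appendix~\ref{app:scale}.

\section{The margin}\label{sec:margin}

\subsection{Intuition}

To lower its $t$-statistic, the oracle of Section~3.1 brings the two cluster means closer in feature $j$ and spreads out the residuals. The two terms of $\omega_i$ bound the effects of these movements on row $i$. The residuals have $d$ degrees of freedom, so multiplying their squared length by $1+\eta$ multiplies volume by $(1+\eta)^{d/2}$. Thus $\eta$ of order $\log(1/\alpha)/d$ is enough to reject.

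\subsection{Computing a margin for hierarchical and $k$-means clustering}

Let $D_{\rm out}$ be the smallest distance between rows in different clusters, and $D_{\rm in}$ the largest distance between rows in the same cluster. Let $D_{\rm tree}$ be the longest edge in the minimum spanning trees of the clusters.

\begin{proposition}\label{prop:margin}
The following are margins. In (a) and (b), the dissimilarity is Euclidean distance or its square, and the dendrogram is cut at $K$ clusters.
\begin{enumerate}
\item[(a)] For single linkage, $(D_{\rm out}-D_{\rm tree})_+/4$.
\item[(b)] For average or complete linkage, $(D_{\rm out}-D_{\rm in})_+/4$.
\item[(c)] For Lloyd's $k$-means algorithm, started from $K$ given rows and with no empty clusters, $g/4$. Here $g$ is the minimum, over rows and assignment steps, of the distance to the second-nearest centroid minus the distance to the nearest one.
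\end{enumerate}
\end{proposition}

The cost is $O(n^2q)$ in (a) and (b), and that of running the algorithm in (c). One margin and one singular value serve for all features and all pairs of clusters. In (c) the iterates are used only to certify stability of the final partition; we do not condition on them.

\section{Power}\label{sec:power}

\subsection{Stable clusterings}

\begin{corollary}\label{cor:stable}
The default test at level $\alpha$ agrees with the test $1\{p_t\le\alpha\}$ whenever
\begin{equation}\label{eq:rhoalpha}
\rho\ \ge\ \eta_\alpha\|w\|_\op\Big(\frac12+\frac{\sqrt{d/n_0}}{t_{d,\alpha}}\Big).
\end{equation}
Consider a sequence of models in which $\mu$ is constant on the sets of a partition $\cP_n$, with $\PP(\C(X)=\cP_n)\to1$ and $\liminf n_0/n>0$. If $n\rho/\|W\|_\op\to\infty$ in probability, then the power of the default test differs by $o(1)$ from that of the two-sided $Z$-test that knows $\cP_n$ and $\Sigma$. The dimension $q$ may grow arbitrarily.
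\end{corollary}

The largest within-cluster standard deviation in any direction is $\lambda=\|w\|_\op/\sqrt{n-K}$, so the margin need only exceed a multiple of $\lambda/\sqrt n$. For three clusters of size $50$ and $\alpha=0.05$, condition \eqref{eq:rhoalpha} is approximately $\rho\ge0.70\lambda$.

\subsection{A limit on every valid test}

One would like a valid test that matches the known-covariance test even when the clusters overlap. The next result rules this out. Let $\xi=(X-\mu)^T\nu$ be the error in the estimated difference of means. Given the clustering, $\xi$ is typically not centred, because the algorithm pushes the clusters apart.

\begin{theorem}\label{thm:converse}
Let $\C$ be any clustering algorithm, and let $\psi$ be any valid level-$\alpha$ test of $\Delta_j=0$. Fix a partition $\cP$ of positive probability, any $(\mu,\Sigma)$ with $\Delta_j\ne0$, and any $h\in\R^q$ with $h^T\Sigma^{(j)}\neq0$. Then
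\[
\E_{\mu,\Sigma}\big[\psi\mid\C(X)=\cP\big]\ \le\ \alpha+(1-\alpha)\,
\PP_{\mu,\Sigma}\left(-\frac{(h^T\Sigma^{(j)})(h^T\xi)}{(h^T\Sigma h)\,\Delta_j}<1\ \middle|\ \C(X)=\cP\right).
\]
\end{theorem}

Informally, an effect cannot be detected if it could be selection bias in the direction $h$, passed to feature $j$ through a correlation that the data cannot exclude. The bound holds at every sample size.

\subsection{The detection boundary in a threshold model}

Let $n$ be even and $q=2$. Set $s_i=1$ for $i\le n/2$ and $s_i=-1$ otherwise, and let
\begin{equation}\label{eq:gate}
\mu_i=s_i\,(a,\ \delta/2)^T,\qquad \Sigma=I_2,\qquad 0\le a\le\log n,\quad 0<\delta\le1,
\end{equation}
where $a$ and $\delta$ may depend on $n$. We form the labelled clusters $G=\{i:x_{i1}>0\}$ and $G'=\{i:x_{i1}\le0\}$, as in gating on a marker, and test feature $j=2$. As in \citet{cg23}, power is conditional on recovering the true clusters. Then $\Delta_2=\delta$. The overlap between the clusters is measured by
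\[
\kappa=\varphi(a)/\Phi(a).
\]
With $\Sigma$ known, the truncation set of Section~2.2 is all of $\R$. That test is then the $Z$-test, whose power tends to one whenever $\sqrt n\,\delta\to\infty$, for any $a$.

\begin{corollary}\label{cor:gate}
Under \eqref{eq:gate}, the following hold.
\begin{enumerate}
\item[(a)] If $\delta<\kappa$, every valid test has power at most $\alpha+2/\{n(\kappa-\delta)^2\}$.
\item[(b)] If $\sqrt n\,\kappa\to0$, the default test with $\rho=\min_i|x_{i1}|$ has the power of the $Z$-test, up to $o(1)$.
\item[(c)] Split each cluster into blocks of $4$ to $7$ rows, and take $\eta=\min_i|x_{i1}|/\omega_i$. If $\delta/\max(\kappa,n^{-1/2})\to\infty$, the test based on \eqref{eq:p} has power tending to one.
\end{enumerate}
\end{corollary}

No valid test has nontrivial limiting power when $\delta=o(n^{-1/2})$, since the conditional law of the data then approaches the one at $\delta=0$ in total variation. Hence (a) and (c) show that the detection boundary is
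\[
\delta\asymp n^{-1/2}\ \text{ for known }\Sigma,\qquad\qquad
\delta\asymp\max(n^{-1/2},\kappa)\ \text{ for unknown }\Sigma .
\]
The condition in (b) is also sharp in order. If $\sqrt n\,\kappa\to\infty$, then by (a) every valid test has power at most $\alpha+o(1)$ against all alternatives with $\delta\asymp n^{-1/2}$.

\section{Discussion}

The hypothesis of \citet{cg23} can be tested in finite samples with no knowledge of the covariance. The proof of Theorem~\ref{thm:main} uses even less than \eqref{eq:model}. It requires only that $X^{(j)}\sim N_n(\mu^{(j)},\sigma^2I_n)$, and that $X-X^{(j)}\beta^T$ be independent of $X^{(j)}$ for some $\beta$. Subject to this, the other features may be non-Gaussian and dependent across rows.

The results have limits. The $p$-value \eqref{eq:p} is conservative, and it equals one when the certified margin is zero. The margins of Proposition~\ref{prop:margin} can be much smaller than the true ones, particularly for average linkage and for poorly initialized $k$-means. For the stronger null hypothesis of a common mean vector, the test of \citet{cg26} is exact, and we do not claim to improve on its power. Theorems~\ref{thm:main} and~\ref{thm:converse} hold for all algorithms, but we have shown that they match only in the model \eqref{eq:gate}, and only in order of magnitude. The detection boundary for $k$-means and hierarchical clustering remains open. We report no simulations or data analyses.

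\appendix
\section*{Appendix}

Throughout, we fix a partition $\cP$ and write $A=\{\C(X)=\cP\}$. The objects $\nu$, $v$, $V$ and the blocks are those of $\cP$, so they are not random. Denominators that vanish with probability zero are treated as nonzero.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:trunc}
Let $U\in(0,1)$ have a continuous, strictly increasing distribution function $F$, extended by $1$ on $[1,\infty]$. Let $\PP(U\in\cS)>0$ and $p^*(u)=\PP(U\le u\mid U\in\cS)$. Then $p^*(U)$ is uniform given $U\in\cS$. If $u\le u'$ and $\cS\supset[u,\min(u',1))$, then $p^*(u)\le F(u)/F(u')$.
\end{lemma}

\begin{proof}
The first claim is the probability integral transform. For the second, let $b=\PP(U\in\cS,\,U\le u)\le F(u)$. We have $\PP(U\in\cS)\ge b+F(u')-F(u)$, and $b/\{b+F(u')-F(u)\}$ is nondecreasing in $b$.
\end{proof}

\paragraph{Step 1: the oracle's subspace.}
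Let $Y=X^{(j)}$, $m=\mu^{(j)}$ and $M=X-Y\beta^T$. In each row, $M_i$ and $Y_i$ are jointly Gaussian and uncorrelated, so $M$ is independent of $Y$. It suffices to prove
\begin{equation}\label{eq:goal}
\PP(p_j\le\alpha,\ A\mid M)\le\alpha\,\PP(A\mid M)
\end{equation}
for each value of $M$. Fix this value. Then $X=M+Y\beta^T$ with $Y\sim N_n(m,\sigma^2I_n)$.

The vectors of $V$ supported on a block $B$ form a space of dimension $|B|-K_B$. Inside it, choose a subspace $H_B$ of dimension $(|B|-K_B-2)_+$ orthogonal to $m$ and to $M\beta$. Let $H=\bigoplus_BH_B$. Then $\dim H=d$ and $H\subset V$, and $v\perp H$ because $v$ is constant on each cluster. The subspace $H$ does not appear in \eqref{eq:goal}, so its choice need not be measurable in $M$.

\paragraph{Step 2: the oracle's $p$-value.}
Put
\[
Z=v^TY-\delta_0/\|\nu\|,\qquad y=P_HY,\qquad Y^\circ=Y-Zv-y .
\]
Under $H_{0j}$, the pair $(Z,y)$ is a centred isotropic Gaussian vector in $\R\times H$, independent of $Y^\circ$. Hence
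\[
U=\frac{\|y\|^2}{Z^2+\|y\|^2}\sim\mathrm{Beta}(d/2,1/2)
\]
is independent of $(R,\ \operatorname{sign}Z,\ y/\|y\|,\ Y^\circ)$, where $R^2=Z^2+\|y\|^2$. Condition on these four quantities. Then $X=x(U)$, where
\[
x(u)=M+\Big(Y^\circ+R\sqrt{1-u}\,(\operatorname{sign}Z)\,v+R\sqrt u\,\frac{y}{\|y\|}\Big)\beta^T .
\]
The event $A$ becomes $\{U\in\cS\}$, with $\cS=\{u:\C(x(u))=\cP\}$. By Lemma~\ref{lem:trunc}, $p^*(U)$ is uniform given $A$ and the conditioning variables. Thus \eqref{eq:goal} follows once we show that $p^*(U)\le p_j$ on $A$.

\paragraph{Step 3: observable bounds.}
Let $F$ be the distribution function of $U$. Since $H\subset V$, we have $\|y\|\le\|W^{(j)}\|$. Therefore
\begin{equation}\label{eq:tau}
|Z|/\|y\|\ge\tau,\qquad\text{and so}\qquad F(U)\le F\big(1/(1+\tau^2)\big)=p_t .
\end{equation}
Next, $X\beta=M\beta+\|\beta\|^2Y$. Since $H_B\subset V$ and $H_B\perp M\beta$, this gives $P_{H_B}W\beta=\|\beta\|^2P_{H_B}Y$. The same identity holds with $H$ in place of $H_B$. As $H_B$ is supported on $B$,
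\begin{equation}\label{eq:beta}
\|\beta\|\,\|y\|\le\|W\|_\op,\qquad \|\beta\|\,|y_i|\le\|W_{B(i)}\|_\op\quad\text{for all }i .
\end{equation}

\paragraph{Step 4: the truncation set contains an interval.}
Let $t\ge0$ satisfy $(1+t)U<1$. Then
\[
x\big((1+t)U\big)-X=\Big(-(\operatorname{sign}Z)\,c_1v+c_2\,y\Big)\beta^T,
\]
where, by \eqref{eq:tau},
\[
0\le c_1=|Z|-\sqrt{Z^2-t\|y\|^2}\le\frac{t\|y\|^2}{|Z|}\le\frac{t\|y\|}{\tau},\qquad
0\le c_2=\sqrt{1+t}-1\le\frac t2 .
\]
By \eqref{eq:beta}, row $i$ of this difference has norm at most $t\omega_i$. On $A$, admissibility now gives $\cS\supset[U,\min\{(1+\eta)U,1\})$. By Lemma~\ref{lem:trunc},
\[
p^*(U)\le\frac{F(U)}{F((1+\eta)U)} .
\]

\paragraph{Step 5: conclusion.}
If $(1+\eta)U\ge1$, the right-hand side equals $F(U)$, which is at most $p_t$. Otherwise, with $c$ the normalizing constant of the Beta density,
\[
F\big((1+\eta)U\big)=(1+\eta)^{d/2}\,c\int_0^Us^{d/2-1}\{1-(1+\eta)s\}^{-1/2}\,ds\ \ge\ (1+\eta)^{d/2}F(U).
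\]
In both cases $p^*(U)\le p_j$. \qed

\section{Proof of Theorem~\ref{thm:group}}

Let $Y=X^{(J)}$, let $\beta=\Sigma^{(J)}\Sigma_{JJ}^{-1}\in\R^{q\times r}$, and let $M=X-Y\beta^T$. Again $M$ is independent of $Y$, and we fix its value. Choose $H\subset V$ of dimension $d=n-K-2r$, orthogonal to the columns of $\mu^{(J)}$ and of $M\beta$. Put $y=P_HY$ and $D=vv^TY+y$. Under the null, the coordinates of $D$ in an orthonormal basis of $\R v\oplus H$ are $d+1$ independent $N_r(0,\Sigma_{JJ})$ rows. They are independent of $Y-D$.

We parametrize $D$ by Hotelling's angle, following \citet{cg26}. Write $D=O\,\Omega^{1/2}$ with $\Omega=D^TD$. The frame $O$ is uniform among orthonormal $r$-frames in $\R v\oplus H$, and is independent of $\Omega$ \citep[see][]{chikuse}. Since $\|O^Tv\|^2$ is the squared projection of $v$ on a uniform $r$-dimensional subspace, $U=1-\|O^Tv\|^2$ has distribution function $F$.

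Let $f=O^Tv/\|O^Tv\|$ and $O_\perp=O(I_r-ff^T)$. Then
\[
O=\big(\sqrt{1-U}\,v+\sqrt U\,g\big)f^T+O_\perp
\]
for a unit vector $g\in H$. The columns of $O_\perp$ are orthogonal to $v$ and to $Of$, so they lie in $H\cap g^\perp$. Thus $gf^T+O_\perp$ is an orthonormal $r$-frame in $H$. Orthogonal transformations of $H$ and of $\R^r$ preserve $U$ and the law of $O$, and they act transitively on the pairs $(f,\,gf^T+O_\perp)$. The conditional law of this pair given $U$ is therefore the unique invariant law. So $(f,g,O_\perp)$ is independent of $U$.

Condition on $Y-D$, $\Omega$, $f$, $g$ and $O_\perp$. Then $X=x(U)$, where, with $b=\beta\,\Omega^{1/2}f$,
\[
x(u')=\text{constant}+\big(\sqrt{1-u'}\,v+\sqrt{u'}\,g\big)b^T .
\]
We need two bounds. First, with $Z=Y^Tv$, the Sherman--Morrison formula and $y^Ty\preceq W^{(J)T}W^{(J)}$ give
\[
(1-U)/U=Z^T(y^Ty)^{-1}Z\ge\tau^2,\qquad\text{so}\qquad U\le u .
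\]
Second, $P_HW\beta=y\beta^T\beta$, so $y\beta^T=P_HW\beta(\beta^T\beta)^{-1}\beta^T$ has operator norm at most $\|W\|_\op$. Since $g^Ty\beta^T=\sqrt U\,b^T$, it follows that $\sqrt U\,\|b\|\le\|W\|_\op$.

If $t\ge0$ and $(1+t)U<1$, then row $i$ of $x((1+t)U)-X$ has norm at most
\[
\Big(\frac{tU}{\sqrt{1-U}}\,|v_i|+\frac{t\sqrt U}{2}\,|g_i|\Big)\|b\|\le t\,\omega_i .
\]
As in Appendix~\ref{app:main}, the oracle's uniform $p$-value is at most $F(U)/F((1+\eta)U)$.

For $r\ge2$, the density of $\log U$ is proportional to $e^{(d-r+1)s/2}(1-e^s)^{r/2-1}$ on $s<0$, which is log-concave. Hence $s\mapsto\log F(e^s)$ is concave, and $F(U)/F((1+\eta)U)$ is nondecreasing in $U$. Since $U\le u$, the result follows. \qed

\section{Proof of Theorem~\ref{thm:scale}}\label{app:scale}

Here $A=\{\C_\zeta(X)=\cP\}$, and $p$ is the $p$-value in the theorem. Let $\Gamma$ be the group of permutations that map each cluster of $\cP$ to itself. Every $\pi\in\Gamma$ fixes $v$ and commutes with $P_V$. Therefore the map $(x,\zeta)\mapsto(\pi x,\zeta\pi^{-1})$ preserves the event $A$ and the value of $p$ on it. It also carries the law of $(X,\zeta)$ with mean $\mu$ to the law with mean $\pi\mu$. So $\PP(p\le\alpha,A)$ and $\PP(A)$ are unchanged if $\mu$ is replaced by $\pi\mu$, with $\pi$ uniform on $\Gamma$. It suffices to prove validity under this mixture, for each fixed $\zeta$.

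Let $\tilde\mu=P_V\mu$ and $\bar\mu=\mu-\tilde\mu$. The density of the mixture with respect to the law with mean $\bar\mu$ is proportional to
\[
L(W)=\frac1{|\Gamma|}\sum_{\pi\in\Gamma}\exp\operatorname{tr}\big(\Sigma^{-1}(\pi\tilde\mu)^TW\big).
\]
The function $t\mapsto L(tW)$ is convex. Its derivative at zero vanishes, because $\sum_\pi\pi\tilde\mu=0$. It is therefore nondecreasing for $t\ge0$.

Under the mean $\bar\mu$, the quantities $Z=v^TX^{(j)}$, $W$ and $X^\circ=X-Zv\beta^T-W$ are independent. Moreover, $(Z/\sqrt{(\Sigma_0)_{jj}},\,W\Sigma_0^{-1/2})$ is centred and isotropic in $1+(n-K)q$ dimensions. Condition on $X^\circ$, $\operatorname{sign}Z$, $W/\sqrt Q$ and $Q+Z^2/(\Sigma_0)_{jj}$. The data then move along the path $x(\cdot)$, and the statistic $u$ has the stated Beta law. If $\tilde\mu=0$, Lemma~\ref{lem:trunc} gives exact uniformity.

Along the path, $W$ is $\sqrt u$ times a fixed matrix. Under the mixture, the conditional density of $u$ is thus the Beta density times a nondecreasing function. This remains true after truncation to $\cS$. The indicator of $\{p\le\alpha\}$ is nonincreasing in $u$, and has mean $\alpha$ under the truncated Beta law. By Chebyshev's association inequality, its mean under the reweighted law is at most $\alpha$. This last step is an instance of the selective dominance principle of \citet{sood}. \qed

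\medskip
For the test of \citet{yb}, let $V$ and $\Gamma$ involve only the clusters $G$ and $G'$, and replace $Z$ by the vector $X^Tv$, which is centred when $\Delta=0$. Condition on its direction instead of its sign. Their path then rescales $W$ in the same way, and the proof is otherwise unchanged.

\section{Proof of Proposition~\ref{prop:margin}}

Move each row by less than the proposed margin $\rho$. Every distance between two rows, or between a row and an average of rows, changes by less than $2\rho$.

In (a), each tree edge remains shorter than every between-cluster distance. So single linkage connects each cluster before it joins two of them. In (b), each within-cluster distance remains shorter than every between-cluster distance. While more than $K$ groups remain, some two lie in the same cluster, and their linkage is smaller than that of any two groups from different clusters. So every merge up to the cut is within a cluster. In (c), if all earlier assignments are unchanged, then each centroid is an average of the same rows as before. The nearest centroid of each row is then unchanged, and the claim follows by induction. \qed

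\section{Proof of Theorem~\ref{thm:converse}}

The statement is invariant under rescaling $h$ by a nonzero constant. Put $g=\Sigma h$, so that $g_j=h^T\Sigma^{(j)}$. Choose the scale and sign of $h$ so that
\[
h^T\Sigma h=1,\qquad t_0:=-\frac{\Delta_j}{\|\nu\|\,g_j}>0 .
\]
Under $(\mu,\Sigma)$ we can write $X=\mu+\varepsilon g^T+X^\circ$. Here $\varepsilon=(X-\mu)h\sim N_n(0,I_n)$, and $X^\circ$ is independent of $\varepsilon$, with independent $N_q(0,\Sigma-gg^T)$ rows. Let $Z=v^T\varepsilon=h^T\xi/\|\nu\|$. The event on the right-hand side of the theorem is $\{Z<t_0\}$.

For $s\in(0,1]$ and $b\perp v$, consider the parameters
\[
\mu'=\mu+\big(t_0v+\sqrt{1-s}\;b\big)g^T,\qquad \Sigma'=\Sigma-(1-s)gg^T .
\]
Since $\Sigma-gg^T\succeq0$, we have $\Sigma'\succeq s\Sigma\succ0$. By the choice of $t_0$, we have $[\mu'^T\nu]_j=0$. Validity therefore gives $\E_{\mu',\Sigma'}[(\psi-\alpha)1_A]\le0$.

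Average this inequality over a standard Gaussian vector $b$ in $v^\perp$. In the resulting mixture, $Z$, $\varepsilon-Zv$ and $X^\circ$ are independent. The last two have the same laws as under $(\mu,\Sigma)$, while $Z\sim N(t_0,s)$. Dropping a positive constant, we obtain
\begin{equation}\label{eq:mix}
\E_{\mu,\Sigma}\Big[(\psi-\alpha)\,1_A\,\exp\Big\{\frac{Z^2}{2}-\frac{(Z-t_0)^2}{2s}\Big\}\Big]\le0\qquad\text{for all }s\in(0,1].
\end{equation}

We now mix over $s$, using a scale-mixture representation of the kind studied by \citet{am}. Let $T$ be the first time at which a standard Brownian motion reaches $t_0$. Then $\E e^{-Ty^2/2}=e^{-t_0|y|}$ for all real $y$. Average \eqref{eq:mix} over $s=1/(1+T)$, with $T$ independent of $X$. The exponential factor becomes
\[
\exp\Big\{\frac{Z^2}{2}-\frac{(Z-t_0)^2}{2}-t_0|Z-t_0|\Big\}=e^{t_0^2/2}\,\ell(Z),\qquad \ell(Z)=e^{-2t_0(t_0-Z)_+}.
\]
This is bounded, which justifies the use of Fubini's theorem. Hence $\E[(\psi-\alpha)\ell(Z)\mid A]\le0$. Since $0\le\ell\le1$ and $\ell(Z)=1$ for $Z\ge t_0$,
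\[
\E[\psi-\alpha\mid A]\le\E\big[(\psi-\alpha)\{1-\ell(Z)\}\mid A\big]\le(1-\alpha)\,\PP(Z<t_0\mid A).\qquad\qed
\]

\section{Proofs of the corollaries}

\paragraph{Corollary~\ref{cor:stable}.}
If $p_t\le\alpha$, then
\[
|\hat\Delta_j-\delta_0|\ge t_{d,\alpha}\|\nu\|\,\|w^{(j)}\|/\sqrt d\ge t_{d,\alpha}\|w^{(j)}\|/\sqrt{d\,n_0}.
\]
Together with \eqref{eq:default} and \eqref{eq:rhoalpha}, this gives $\eta\ge\eta_\alpha$, and so $p_j\le\alpha$. The converse is immediate from $p_j\ge p_t$.

For the second claim, $d\ge2n_0-4$ is of order $n$. The right-hand side of \eqref{eq:rhoalpha} is therefore $O(\|w\|_\op/n)$. With probability tending to one, our test agrees with $1\{p_t\le\alpha\}$ computed on $\cP_n$. For that partition $\|W^{(j)}\|^2\sim\sigma^2\chi^2_{n-K}$, so $\|W^{(j)}\|^2/(d\sigma^2)\to1$ in probability. Also, $t_{d,\alpha}$ converges to the normal quantile. The numerator $\hat\Delta_j/(\sigma\|\nu\|)$ has density at most $\varphi(0)$, whatever its mean. So the $t$-test and the $Z$-test disagree with probability tending to zero. \qed

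\paragraph{Corollary~\ref{cor:gate}.}
All probabilities are conditional on $A=\{s_iX_{i1}>0\text{ for all }i\}$. The vectors $Y_i=s_iX_i$ are independent and identically distributed, with independent coordinates. We have $Y_{i2}\sim N(\delta/2,1)$. The coordinate $Y_{i1}$ has density $\kappa e^{ay-y^2/2}$ on $y>0$, with mean $a+\kappa$ and variance $1-\kappa(a+\kappa)\le1$. In particular,
\begin{equation}\label{eq:small}
\PP(Y_{i1}\le y)\le e\kappa y\qquad\text{for }0\le y\le1/(1+a).
\end{equation}
Let $\theta=(a,\delta/2)^T$. Each coordinate of $Y_i-\theta$ has density at most $2\varphi$. Consequently
\[
\|W\|_\op^2\le\sum_i\|Y_i-\theta\|^2=O_P(n),\qquad \|W^{(2)}\|^2\sim\chi^2_{n-2},\qquad \hat\Delta_2\sim N(\delta,4/n).
\]

(a) Apply Theorem~\ref{thm:converse} with $h=(-1,1)^T$. The event in the bound is $\{(\xi_1-\xi_2)/2<\delta\}$. Since $\xi=(2/n)\sum_i(Y_i-\theta)$, the variable $(\xi_1-\xi_2)/2$ has mean $\kappa$ and variance at most $2/n$. Chebyshev's inequality gives the claim.

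(b) Fix $c>0$. Because $a\le\log n$, the bound \eqref{eq:small} applies at $y=c/\sqrt n$ for large $n$. It gives $\PP(\rho\le c/\sqrt n)\le ec\sqrt n\,\kappa\to0$. Hence $n\rho/\|W\|_\op\to\infty$ in probability, and we conclude as in the proof of Corollary~\ref{cor:stable}.

(c) The stated $\eta$ is admissible, because no first coordinate changes sign under the perturbations in \eqref{eq:adm}. Also $d=\sum_B(|B|-3)\ge n/4$. Since $\sqrt n\,\delta\to\infty$, we have $\hat\Delta_2/\delta\to1$ and $p_t\to0$ in probability. It remains to show that $n\eta\to\infty$ in probability.

The first term of $\omega_i$ is $(2/n)\|W\|_\op\|W^{(2)}\|/|\hat\Delta_2|=O_P(1/\delta)$, and it does not depend on $i$. For the second term, put
\[
D_i=\sum_{l\in B(i)}\|Y_l-\theta\|_1-|Y_{i1}-a| .
\]
This nonnegative variable is independent of $Y_{i1}$ and has bounded mean. By the Gaussian tail bound, $\max_iD_i\le\log n$ with probability tending to one. The two cluster averages of $Y_l-\theta$ are $O_P(1)$, and $|Y_{i1}-a|\le Y_{i1}+a$. Hence
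\[
\|W_{B(i)}\|_\op\le Y_{i1}+a+D_i+O_P(1),
\]
uniformly in $i$. Since $\delta\le1$, for each $\epsilon>0$ there is a constant $C$ such that, for large $n$ and with probability at least $1-\epsilon$,
\[
\max_iD_i\le\log n\qquad\text{and}\qquad \omega_i\le Y_{i1}+L_i\ \text{ for all }i,\qquad\text{where }L_i=C/\delta+a+D_i .
\]

Fix $c>0$ and let $n\ge2c$. On this event, $n\eta\le c$ implies that $Y_{i1}\le2cL_i/n$ for some $i$. When $D_i\le\log n$, the threshold $2cL_i/n$ is $O(n^{-1/2})$, so \eqref{eq:small} applies conditionally on $D_i$. A union bound gives
\[
\PP(n\eta\le c)\le\epsilon+2ec\,\kappa\,\max_i\E L_i=\epsilon+O\big(\kappa/\delta+\kappa(1+a)\big).
\]
By assumption $\kappa/\delta\to0$. This forces $\kappa\to0$, hence $a\to\infty$ and $\kappa(1+a)\to0$. As $\epsilon$ and $c$ are arbitrary, $n\eta\to\infty$ in probability. Therefore $(1+\eta)^{-d/2}\to0$ in probability, and the power tends to one. \qed

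\end{document}
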